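\documentclass[a4paper,oneside,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\lr}{\longleftrightarrow}

\title{An elementary proof of locality for the Potts model on periodic slabs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duminil-Copin and Tassion proved that, for $d>r\ge3$, the critical point of the Potts model on $\bbZ^r\times(\bbZ/2n\bbZ)^{d-r}$ tends to that of $\bbZ^d$. We give a simpler proof. The infrared bound, the finite tori and their Green functions are replaced by one elementary fact: conditionally i.i.d.\ random vectors are nonnegatively correlated. The same proof covers odd periods, and also slabs without periodicity.
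\end{abstract}

\section{Motivation}

Schramm's locality conjecture \cite{BNP11} predicts that, among transitive graphs with $p_c<1$, a large ball almost determines the critical point. For Bernoulli percolation, this is now a theorem of Easo and Hutchcroft \cite{EH23}. Duminil-Copin and Tassion \cite{DT17} formulated the conjecture for random-cluster models. They proved it for periodic slabs converging to $\bbZ^d$, when the cluster-weight is an integer $q\ge2$ and at least three directions are infinite.

The purpose of this note is to reprove their theorem by more elementary means. For the difficult inequality, we quote only textbook properties of the random-cluster model. Since the argument never looks at the finite directions of the slab, it also answers part of a question left open in \cite{DT17}.

\section{About locality for random-cluster models}

\paragraph{Definitions and standard properties}
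Let $\bbG$ be an infinite, connected, locally finite graph with an origin $0$, and let $p\in[0,1]$ and $q\ge1$. On a finite subgraph $G$, the free measure $\phi^0_G$ gives to a set $\omega$ of open edges a probability proportional to
$$p^{\#\text{open edges}}\,(1-p)^{\#\text{closed edges}}\,q^{\#\text{clusters}}.$$
For the wired measure $\phi^1_G$, the clusters meeting $\partial G$ count as one, where $\partial G$ is the set of vertices of $G$ with a neighbor outside $G$. The limits as $G\uparrow\bbG$ are denoted by $\phi^0_\bbG$ and $\phi^1_\bbG$, and
$$p_c(\bbG,q):=\inf\{p:\phi^1_\bbG[0\lr\infty]>0\}.$$
By the FKG inequality, this number does not depend on the origin. We write $B_R(x)$ for the ball of radius $R$ around $x$ in the graph distance, and $B_R=B_R(0)$.

We use the following known facts. The first two are the usual comparisons between boundary conditions \cite[Lem.~4.13, Lem.~4.14, Thm.~4.19]{Gri06}, which hold on any graph.
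\begin{itemize}
\item[(P1)] The measures $\phi^0_G$ increase stochastically with $G$. Their limit $\phi^0_\bbG$ is invariant under automorphisms and dominated by $\phi^1_\bbG$. Exchanging two increasing limits gives
$$\phi^0_G[x\lr y]\ \uparrow\ \phi^0_\bbG[x\lr y]\qquad\text{as }G\uparrow\bbG.$$
\item[(P2)] Under $\phi^1_\bbG$, given the states of the edges outside a finite induced subgraph $G$, the configuration in $G$ is dominated by $\phi^1_G$.
\item[(P3)] If $p>p_c(\bbZ^d,q)$, then $\theta:=\phi^0_{\bbZ^d}[0\lr\infty]>0$ \cite[(5.4)]{Gri06}. By uniqueness of the infinite cluster and FKG \cite[Thms.~4.33 and 3.8]{Gri06}, $\phi^0_{\bbZ^d}[x\lr y]\ge\theta^2$ for all $x,y$.
\item[(P4)] If $p<p_c(\bbZ^d,q)$, there is $c>0$ such that $\phi^1_{B_R}[0\lr\partial B_R]\le e^{-cR}$ on $\bbZ^d$ for all $R$ \cite[Thm.~1.2]{DRT19}.
\end{itemize}

\paragraph{The easy inequality}
Transitive graphs $\bbG_n$ \emph{converge} to $\bbZ^d$ if, for each $R$, the rooted balls of radius $R$ in $\bbG_n$ and $\bbZ^d$ are isomorphic for $n$ large. One half of locality follows from the sharpness theorem of \cite{DRT19}. In \cite{DT17}, this theorem enters through a mean-field bound on $\bbG_n$, whose constant must be tracked in $n$. We use a standard path count instead, which needs only (P4).

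\begin{proposition}\label{prop:easy}
Let $q\ge1$. If $\bbG_n$ converges to $\bbZ^d$, then $\liminf_n p_c(\bbG_n,q)\ge p_c(\bbZ^d,q)$.
\end{proposition}

\begin{proof}
Let $p<p_c(\bbZ^d,q)$. By (P4), there is $R\ge1$ such that $\varepsilon:=\phi^1_{B_R}[0\lr\partial B_R]$ satisfies $\varepsilon|B_{2R+1}|<1$. Take $n$ so large that $\bbG_n$ and $\bbZ^d$ have the same ball of radius $2R+1$.

Given an infinite self-avoiding open path from $x_0=0$ in $\bbG_n$, let $x_{i+1}$ be the vertex following its last visit to $B_{2R}(x_i)$. Then $x_{i+1}\in B_{2R+1}(x_i)$, the balls $B_R(x_i)$ are disjoint, and each $x_i$ is connected to $\partial B_R(x_i)$ inside its ball. There are at most $|B_{2R+1}|^k$ choices for $(x_1,\dots,x_k)$, so (P2) gives
$$\phi^1_{\bbG_n}[0\lr\infty]\le\big(\varepsilon|B_{2R+1}|\big)^k\xrightarrow[k\to\infty]{}0.$$
Hence $p_c(\bbG_n,q)\ge p$.
\end{proof}

\section{The case of periodic slabs}

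Set $\bbT_n:=\bbZ^r\times(\bbZ/n\bbZ)^{d-r}$. The main theorem of \cite{DT17} is the following statement along even values of $n$.

\begin{theorem}\label{thm:main}
For all integers $q\ge2$ and $d>r\ge3$,
$$\lim_{n\to\infty}p_c(\bbT_n,q)=p_c(\bbZ^d,q).$$
\end{theorem}

Equivalently, the critical inverse temperatures $\beta_c=-\frac{q-1}q\log(1-p_c)$ of the Potts model converge.

The proof in \cite{DT17} applies the infrared bound of Fr\"ohlich, Simon and Spencer \cite{FSS76} to the average spin of a finite set in a finite torus. It then follows three terms through a double limit, comparing periodic, free and wired measures, and the Green functions of the torus, the slab and $\bbZ^d$.

We keep from \cite{DT17} the idea of detecting long-range order through the average spin of a finite set, but we work directly with the free measure on the slab. We show that doubling a three-dimensional cube of side $L$ lowers the mean square of its average spin by at most $O(1/L)$, whatever the graph looks like in the other directions. These losses are summable over dyadic scales. Order in one large cube therefore forces percolation, and order in one cube is inherited from $\bbZ^d$.

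The mechanism behind this is still reflection positivity, in its simplest form (see \cite{Bis09} for a survey). In particular, Lemma~\ref{lem:layers} below is a weak form of the Gaussian domination of \cite{FSS76}. Its first step is a real-variable version of the classical Gaussian decoupling of the edges that cross a plane. Its second step is the dyadic case of Ball's Markov type inequality for Hilbert spaces \cite{Bal92}. The point here is that this weak form has a direct proof of a few lines, and that nothing stronger is needed.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix an integer $q\ge2$ and $p\in(0,1)$, and set
$$\beta:=-\tfrac{q-1}q\log(1-p),\qquad \kappa:=\tfrac{q-1}\beta.$$
Let $\Omega\subset\bbR^{q-1}$ consist of the $q$ vertices of a regular simplex inscribed in the unit sphere. The free Potts measure $\langle\cdot\rangle_G$ on a finite graph $G$ gives to a configuration $\sigma$ of $\Omega$-valued spins a probability proportional to
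$$\prod_{\{x,y\}\text{ edge of }G}\exp\big(-\tfrac\beta2|\sigma_x-\sigma_y|^2\big).$$
It is obtained from $\phi^0_G$ by giving an independent uniform spin to each cluster \cite[Sec.~1.4]{Gri06}. Define $\langle\cdot\rangle_\bbG$ from $\phi^0_\bbG$ by the same rule. In both cases,
\begin{equation}\label{eq:ES}
\langle\sigma_x\cdot\sigma_y\rangle=\phi^0[x\lr y].
\end{equation}
For a finite linear combination $X$ of spins, write $\|X\|^2:=\langle|X|^2\rangle_\bbG$. By \eqref{eq:ES} and (P1), this quantity is invariant under the automorphisms of $\bbG$, and is the limit of $\langle|X|^2\rangle_G$ as $G\uparrow\bbG$.

We will use the following observation twice. Let $U,V,W$ be square-integrable random vectors. If $U$ and $V$ are i.i.d.\ conditionally on some variable $Z$, and $W$ is a function of $Z$, then
\begin{equation}\label{eq:pos}
\E\big[(U-W)\cdot(V-W)\big]=\E\Big[\,\big|\E[U-W\mid Z]\big|^2\Big]\ge0.
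\end{equation}

\begin{lemma}\label{lem:layers}
Let $\bbG=\bbZ\times\bbK$, with $\bbK$ connected and locally finite. For a finite nonempty set $A$ of vertices of $\bbK$, put $S_k:=\frac1{|A|}\sum_{u\in A}\sigma_{(k,u)}$. Then, for every $L\in\{1,2,4,\dots\}$,
$$\|S_L-S_0\|^2\le\frac{\kappa L}{|A|}.$$
\end{lemma}

\begin{proof}
Below, $K$ is a finite subgraph of $\bbK$ containing $A$.

\medskip\noindent\emph{The case $L=1$.} Sample $\sigma$ on $G=\llbracket-N,N+1\rrbracket\times K$. On each edge between the layers $0$ and $1$, place a noisy midpoint
$$Z_u:=\tfrac12\big(\sigma_{(0,u)}+\sigma_{(1,u)}\big)+\xi_u\qquad(u\in K),$$
where the $\xi_u\in\bbR^{q-1}$ are independent of $\sigma$ and have i.i.d.\ centered Gaussian coordinates of variance $1/(4\beta)$. In the joint density of $(\sigma,Z)$, such an edge, with spins $a,b$ and midpoint $z$, contributes the factor
$$\exp\big(-\tfrac\beta2|a-b|^2-2\beta|z-\tfrac{a+b}2|^2\big)=\exp\big(-\beta|a-z|^2\big)\exp\big(-\beta|b-z|^2\big).$$
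Thus, given $Z$, the two halves of $G$ are independent, and their laws are mirror images of each other. In particular, $S_0$ and $S_1$ are i.i.d.\ given $Z$. Applying \eqref{eq:pos} with $W=\frac1{|A|}\sum_{u\in A}Z_u$, we get
$$\langle|S_1-S_0|^2\rangle_G\le\E\big[|S_0+S_1-2W|^2\big]=\E\Big[\Big|\frac2{|A|}\sum_{u\in A}\xi_u\Big|^2\Big]=\frac\kappa{|A|}.$$
Now let $G\uparrow\bbG$.

\medskip\noindent\emph{From $L$ to $2L$.} Sample $\sigma$ on $G=\llbracket-N,N\rrbracket\times K$, with $N\ge L$. Given the spins of the layer $0$, the two sides are again independent with mirror-image laws, so $S_{-L}$ and $S_L$ are i.i.d. Applying \eqref{eq:pos} with $W=S_0$, we get
$$\langle|S_L-S_{-L}|^2\rangle_G\le\langle|S_L-S_0|^2\rangle_G+\langle|S_0-S_{-L}|^2\rangle_G.$$
Letting $G\uparrow\bbG$ and translating gives $\|S_{2L}-S_0\|^2\le2\|S_L-S_0\|^2$.
\end{proof}

The next lemma is a finite-size criterion for percolation. Its error term does not depend on $\bbH$.

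\begin{lemma}\label{lem:criterion}
Let $\bbG=\bbZ^3\times\bbH$, with $\bbH$ connected and locally finite. Let $o$ be a vertex of $\bbH$, take $(0,0,0,o)$ as the origin, and set $Q_L:=\llbracket1,L\rrbracket^3\times\{o\}$. Then, for every $L\in\{1,2,4,\dots\}$,
$$\phi^0_\bbG[0\lr\infty]\ \ge\ \frac1{|Q_L|^2}\sum_{x,y\in Q_L}\phi^0_\bbG[x\lr y]\ -\ \frac{2\kappa}L.$$
\end{lemma}

\begin{proof}
Write $M_D:=\frac1{|D|}\sum_{x\in D}\sigma_x$. Let $D\subset\bbZ^3\times\{o\}$ be a box with $L$ layers in a coordinate direction $e_i$, each containing at least $L^2$ vertices, and let $D':=D+Le_i$. View $\bbG$ as $\bbZ\times\bbK$, with the first factor in direction $e_i$, and let $A$ be the cross-section of $D$. Then $M_{D'}-M_D$ is an average of translates of $S_L-S_0$, so Lemma~\ref{lem:layers} and the triangle inequality give $\|M_{D'}-M_D\|^2\le\kappa/L$. Since $\|M_{D'}\|=\|M_D\|$, the parallelogram identity yields
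$$\|M_{D\cup D'}\|^2=\|M_D\|^2-\tfrac14\|M_{D'}-M_D\|^2\ge\|M_D\|^2-\frac\kappa{4L}.$$
Three such doublings, one in each direction, turn $Q_L$ into $Q_{2L}$. Hence $\|M_{Q_{2L}}\|^2\ge\|M_{Q_L}\|^2-\kappa/L$. Summing over scales, we find that for every $N=2^kL$,
\begin{equation}\label{eq:scales}
\|M_{Q_N}\|^2\ge\|M_{Q_L}\|^2-\frac{2\kappa}L.
\end{equation}
By \eqref{eq:ES}, the right-hand side is the one in the statement. As for the left-hand side, let $C_x$ be the cluster of $x$. By \eqref{eq:ES}, translation invariance and dominated convergence,
$$\|M_{Q_N}\|^2=\frac1{N^3}\sum_{x\in Q_N}\phi^0_\bbG\Big[\frac{|C_x\cap Q_N|}{N^3}\Big]\le\phi^0_\bbG\Big[\min\Big(1,\frac{|C_0|}{N^3}\Big)\Big]\xrightarrow[N\to\infty]{}\phi^0_\bbG[0\lr\infty].\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p_c(\bbZ^d,q)<p<1$, and let $\theta>0$ be as in (P3). Choose a power of two $L$ with $2\kappa/L<\theta^2/2$. By (P3) and (P1), there is a box $\Lambda=\llbracket-N,N\rrbracket^d$ containing $Q_L=\llbracket1,L\rrbracket^3\times\{0\}^{d-3}$ such that
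$$\phi^0_\Lambda[x\lr y]\ge\theta^2/2\qquad\text{for all }x,y\in Q_L.$$
For $n>2N$, the box $\Lambda$ is a subgraph of $\bbT_n$, so by (P1) the same bound holds for $\phi^0_{\bbT_n}$. Since $r\ge3$, the graph $\bbT_n$ is of the form $\bbZ^3\times\bbH$, and Lemma~\ref{lem:criterion} gives
$$\phi^1_{\bbT_n}[0\lr\infty]\ge\phi^0_{\bbT_n}[0\lr\infty]\ge\frac{\theta^2}2-\frac{2\kappa}L>0.$$
Thus $p_c(\bbT_n,q)\le p$ for all $n>2N$. This shows that $\limsup_n p_c(\bbT_n,q)\le p_c(\bbZ^d,q)$, and Proposition~\ref{prop:easy} gives the other inequality.
\end{proof}

\section{Comparison with slabs without periodicity}

Let $\bbS_n:=\bbZ^r\times\llbracket0,n\rrbracket^{d-r}$. For $d>r\ge2$, the convergence of $p_c(\bbS_n,q)$ to $p_c(\bbZ^d,q)$ is the theorem of Grimmett and Marstrand \cite{GM90} when $q=1$, and is due to Bodineau \cite{Bod05} when $q=2$. Shorter proofs are given in \cite{DERST26} and \cite{Sev24} respectively, and \cite{GKPPS26} treats real-valued spin models. The case of general $q$ is Question~5 of \cite{DT17}, where it is noted to be open even for integer $q$ and $r\ge3$. The proof above settles that case.

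\begin{theorem}\label{thm:slab}
For all integers $q\ge2$ and $d>r\ge3$, $\ \lim_{n\to\infty}p_c(\bbS_n,q)=p_c(\bbZ^d,q)$.
\end{theorem}

\begin{proof}
The upper bound in Theorem~\ref{thm:main} used only that $\bbT_n$ has the form $\bbZ^3\times\bbH$ and contains $\Lambda$. Both are true of $\bbS_n$ for $n\ge2N$, once the origin is moved to the middle of the slab. Hence $\limsup_np_c(\bbS_n,q)\le p_c(\bbZ^d,q)$.

Conversely, let $\Lambda'=\llbracket-m,m\rrbracket^d$ with $m>n$. The wired measure on $\Lambda'\cap\bbS_n$, seen as a subgraph of $\bbS_n$, is $\phi^1_{\Lambda'}$ conditioned on all other edges being closed. By FKG, it is dominated by $\phi^1_{\Lambda'}$. Letting $m\to\infty$ gives $p_c(\bbS_n,q)\ge p_c(\bbZ^d,q)$.
\end{proof}

Theorem~\ref{thm:slab} concerns infinite slabs. It does not identify Pisztora's threshold \cite{Pis96}, which asks for connection bounds that are uniform over finite pieces of a slab. Our argument also keeps the two restrictions of \cite{DT17}. It needs spins, hence an integer $q$. It also needs $r\ge3$: with only two infinite directions, the bound on the loss at each doubling no longer decays with $L$, and the sum leading to \eqref{eq:scales} diverges. The following case of the questions of \cite{DT17} therefore remains.

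\begin{question}
Do Theorems~\ref{thm:main} and~\ref{thm:slab} hold for $r=2$ and integer $q\ge3$?
\end{question}

\end{document}
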